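\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\K}{\mathbf{K}\,}
\newcommand{\W}{\mathbb{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\GG}{\mathrm{G91}}
\newcommand{\FA}{\mathrm{FAEEL}}
\newcommand{\Atoms}{\mathit{Atoms}}
\newcommand{\Head}{\mathit{Head}}
\newcommand{\tp}[1]{\langle #1\rangle}

\title{A Dichotomy Theorem for the Semantics\\ of Epistemic Specifications}
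\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Epistemic specifications add to answer set programming an operator $\mathbf K$ with which a program can inspect its own stable models.
Gelfond's semantics of 1991 (G91) admits self-supported world views, and many replacements have been proposed.
They have been compared by means of formal properties, but it was not known which semantics such properties leave possible.
We show that four properties leave exactly two ways of interpreting programs.
Take any semantics for finite epistemic theories that extends stable models, satisfies epistemic splitting, respects equivalence in the modal logic of here-and-there, and treats explicit definitions conservatively.
If it accepts the self-supported world view of the single rule $a\leftarrow\K a$, then it is G91.
Otherwise, it coincides on every program with Founded Autoepistemic Equilibrium Logic (FAEEL).
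Foundedness thus follows from the rejection of one example.
None of the four properties can be dropped.
For semantics defined on programs only, we give a second characterisation of FAEEL, which assumes foundedness but uses a weaker logic and no splitting.
\end{abstract}

\section{Introduction}

Gelfond's \emph{epistemic specifications}~\cite{G91,G94} are disjunctive logic programs whose bodies may contain \emph{subjective literals} such as $\K l$, which holds when $l$ is true in every stable model.
Since such a program queries its own stable models, its meaning is given by alternative sets of models, called \emph{world views}, and it is not obvious how to select them.
The original semantics (G91, also known as G94) assigns to the rule
\begin{equation}
a\leftarrow\K a \label{f:self}
\end{equation}
the world views\footnote{As in~\cite{CFF19}, square brackets enclose sets of interpretations.} $[\emptyset]$ and $[\{a\}]$.
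In the second one, the only reason for believing $a$ is that $a$ is believed.
The wish to eliminate it led to a series of new semantics, including~\cite{FHS15,G11,K15,SE16}.
They agree on~\eqref{f:self} and disagree on many other programs.

Attention later moved from examples to general properties.
Kahl and Leclerc~\cite{KL18} observed that, in several semantics, a constraint on subjective literals can create new world views.
Cabalar, Fandinno and Fari\~nas del Cerro introduced \emph{epistemic splitting}~\cite{CFF21}, which allows a program to be evaluated in layers, and \emph{foundedness}~\cite{CFF19}, which expresses the absence of self-support.
With the program
\begin{equation}
a\vee b\qquad\quad a\leftarrow\K b\qquad\quad b\leftarrow\K a\qquad\quad \bot\leftarrow\neg\K a \label{f:two}
\end{equation}
they showed that a semantics may treat~\eqref{f:self} as intended and still produce a self-supported world view, here $[\{a,b\}]$.
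They also defined \emph{Founded Autoepistemic Equilibrium Logic} (FAEEL)~\cite{CFF19,CFF20}, which selects the founded G91-world views of a program.
Fandinno~\cite{F19} proved that FAEEL satisfies epistemic splitting.
Among the semantics compared in the survey~\cite{FFG22}, only G91 and FAEEL do so; see also~\cite{CF23}.

These results test given semantics against given properties.
They do not tell us whether another semantics, perhaps a better one, remains to be found.
To our knowledge, the closest result that quantifies over all semantics is~\cite[Theorem~7]{F19}: those that extend stable models and satisfy splitting agree on epistemically stratified programs.
This leaves out recursion through $\mathbf K$, which is where the dispute arose.

In this paper we determine all the possibilities, with no restriction on recursion.
To the two properties just mentioned we add two principles familiar from answer set programming (ASP).
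One is that logically equivalent theories have the same meaning.
The other is that giving a name to a formula changes nothing else.
We call a semantics with these four properties \emph{admissible}.
We do not assume that it is given by a reduct, a fixpoint or a minimisation, or that it is computable.
Our main result is that an admissible semantics either is G91 or coincides with FAEEL on all programs, and that rule~\eqref{f:self} alone decides which.
In particular, no admissible semantics removes some unfounded world views of programs and keeps others.
The proof shows that every unfounded G91-world view of a program contains a copy of the loop in~\eqref{f:self}, which can be split off after a change of vocabulary.

The theorem concerns semantics for arbitrary finite theories, the language in which FAEEL was defined.
We complement it with a result that stays within the syntax of programs and does not use splitting.
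Characterising a semantics by the transformations it allows is an approach that Brass and Dix~\cite{BD97} developed for ordinary disjunctive programs.
Our properties and proofs are different from theirs.

Section~\ref{sec:back} recalls the logic and the two semantics.
Section~\ref{sec:adm} introduces admissibility, and Section~\ref{sec:dich} states the dichotomy and shows that its hypotheses are needed.
Section~\ref{sec:prog} deals with semantics for programs only, and Section~\ref{sec:concl} concludes.
Proofs are given in the appendices.

\section{Background}\label{sec:back}

We follow~\cite{CFF19}.
Formulas are built from a countably infinite set of atoms with $\bot,\wedge,\vee,\to$ and $\mathbf K$.
We write $\neg\varphi$ for $\varphi\to\bot$, and use $\top$, $\leftarrow$ and $\leftrightarrow$ as usual.
A \emph{theory} is a finite set of formulas.
A formula is \emph{objective} if it does not contain $\mathbf K$, and \emph{subjective} if every occurrence of an atom lies in the scope of $\mathbf K$.
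Thus $\top$ and $\bot$ are both.

An interpretation of the logic of here-and-there (HT) is a pair $x=\tp{H,T}$ of sets of atoms with $H\subseteq T$.
We put $x^t=\tp{T,T}$ and identify this pair with $T$.
A \emph{view} $\V$ is a non-empty set of HT-interpretations, and $\V^t=\{y^t\mid y\in\V\}$.
A \emph{belief interpretation} is a pair $\cI=(\V,x)$, where $x$ need not belong to $\V$.
Its \emph{worlds} are $x$ and the members of $\V$.
We put
\[
\cI^t=(\V^t,x^t),\qquad\qquad R(\cI)=\{(\V,y)\mid y\in\V\}.
\]
Any of these objects is \emph{total} if the operation $t$ leaves it unchanged.
The letter $\W$ always denotes a total view, whose members are called \emph{belief sets}.
Satisfaction by $\cI=(\V,\tp{H,T})$ treats $\bot$, $\wedge$ and $\vee$ classically, and:
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item $\cI\models a$ iff $a\in H$;
\item $\cI\models\varphi\to\psi$ iff, for both $\cJ\in\{\cI,\cI^t\}$, we have $\cJ\not\models\varphi$ or $\cJ\models\psi$;
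\item $\cI\models\K\varphi$ iff $\cJ\models\varphi$ for all $\cJ\in R(\cI)$.
\end{itemize}
Satisfaction is \emph{persistent}: $\cI\models\varphi$ implies $\cI^t\models\varphi$.
Hence $\cI\models\neg\varphi$ iff $\cI^t\not\models\varphi$.
Objective formulas depend only on $x$, and subjective ones only on $\V$.
We write $\V\models\Gamma$ if $(\V,y)\models\Gamma$ for all $y\in\V$.
We call $(\V,x)$ a \emph{belief model} of $\Gamma$ if both $(\V,x)\models\Gamma$ and $\V\models\Gamma$.
Two theories are \emph{equivalent}, written $\Gamma\equiv\Gamma'$, if they have the same belief models.

A formula or interpretation is \emph{over} $U$ if it only involves atoms in $U$.
Restriction to $U$ is written $x|_U$ or $\V|_U$, and it preserves the truth value of formulas over $U$.
For $\Gamma$ over $U$, the set of its belief models over $U$ is $\Mod_U(\Gamma)$.
This set determines $\Gamma$ up to equivalence.
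We write $x+y$ for the componentwise union of two HT-interpretations, and $\V\sqcup\V'=\{x+y\mid x\in\V,\ y\in\V'\}$.

For an objective theory $\Gamma$, the set $\SM[\Gamma]$ of \emph{stable models} consists of those $T\models\Gamma$ such that no $\tp{H,T}$ with $H\subsetneq T$ satisfies $\Gamma$~\cite{P96}.
The \emph{subjective reduct} $\Gamma^\W$ of any theory~\cite{T11} replaces each maximal subformula $\K\varphi$ by $\top$ if $\W\models\K\varphi$, and by $\bot$ otherwise.
Thus
\begin{equation}
(\W,x)\models\Gamma\quad\text{iff}\quad x\models\Gamma^\W. \label{f:red}
\end{equation}

\begin{definition}[G91 and FAEEL]
$\W$ is a \emph{G91-world view} of $\Gamma$ if $\W=\SM[\Gamma^\W]$.
A total belief model $\cI$ of $\Gamma$ is \emph{in equilibrium} if no other belief model $\cJ$ has $\cJ^t=\cI$.
$\W$ is a \emph{FAEEL-world view} of $\Gamma$ if $\W=\{T\mid(\W,T)\text{ is a belief model of $\Gamma$ in equilibrium}\}$.
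\end{definition}

We denote these sets of world views by $\GG(\Gamma)$ and $\FA(\Gamma)$.
Let us call $\V$ a \emph{defeater} of $\W$ for $\Gamma$ if $\V\models\Gamma$, $\V^t=\W$ and $\V\neq\W$.

\begin{proposition}[\cite{CFF19,F19}]\label{p:def}
$\W\in\FA(\Gamma)$ iff $\W\in\GG(\Gamma)$ and $\W$ has no defeater for $\Gamma$.
\end{proposition}

An \emph{objective literal} $l$ has the form $a$, $\neg a$ or $\neg\neg a$, and a \emph{subjective literal} has the form $\K l$, $\neg\K l$ or $\neg\neg\K l$.
A \emph{rule} $r$ is an implication whose head is a possibly empty disjunction of atoms, forming the set $\Head(r)$, and whose body is a conjunction of literals and truth constants.
A \emph{program} is a finite set of rules.

\begin{definition}[Founded view~\cite{CFF19}]\label{d:founded}
$\W$ is \emph{unfounded} for a program $\Pi$ if there is a non-empty set of pairs $\tp{X,I}$, each with $I\in\W$ and $X\cap I\neq\emptyset$, such that the following holds, where $Y$ is the union of their first components.
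For none of the pairs is there a rule $r\in\Pi$ with $\Head(r)\cap X\neq\emptyset$ such that
\begin{enumerate}[topsep=2pt,itemsep=0pt]
\item $(\W,I)$ satisfies the body of $r$;
\item no atom of $X$ is a body literal of $r$;
\item $(\Head(r)\setminus X)\cap I=\emptyset$; and
\item no $\K a$ with $a\in Y$ is a body literal of $r$.
\end{enumerate}
Otherwise $\W$ is \emph{founded}.
A semantics satisfies \emph{foundedness} if it only assigns founded world views to programs.
\end{definition}

\begin{theorem}[\cite{CFF19}]\label{t:cff}
The FAEEL-world views of a program are its founded G91-world views.
\end{theorem}

\section{Admissible semantics for epistemic theories}\label{sec:adm}

A \emph{semantics} is any function $\cS$ that assigns to each theory $\Gamma$ a set $\cS(\Gamma)$ of total views over $\Atoms(\Gamma)$, the set of atoms occurring in $\Gamma$.
Our first two properties come from~\cite{CFF21}.

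\begin{property}[Supra-ASP]\label{P1}
If $\Gamma$ is objective, then $\W\in\cS(\Gamma)$ iff $\W=\SM[\Gamma]$.
\end{property}

\begin{property}[Epistemic splitting]\label{P2}
Let $U$ and $U'$ be disjoint, let $B$ be a theory over $U$, and let $\mathit{Top}$ be a finite set of formulas $\sigma\to\psi$, where $\sigma$ is subjective over $U$ and $\psi$ is over $U'$.
Put $E(\W)=\{\psi\mid(\sigma\to\psi)\in\mathit{Top},\ \W\models\sigma\}$.
Then
\[
\cS(B\cup\mathit{Top})=\{\W_b\sqcup\W_t\mid\W_b\in\cS(B),\ \W_t\in\cS(E(\W_b))\}.
\]
\end{property}

We call $B$ the \emph{bottom}, and read a formula $\psi$ over $U'$ in the top as $\top\to\psi$.
The property was originally stated for programs, where $\sigma$ collects the subjective body literals that refer to the bottom.
Taking $\mathit{Top}=\{\sigma\to\bot\}$ and using supra-ASP, we obtain \emph{subjective constraint monotonicity}: for every subjective $\sigma$,
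\begin{equation}
\cS(\Gamma\cup\{\neg\sigma\})=\{\W\in\cS(\Gamma)\mid\W\models\neg\sigma\}. \label{f:scm}
\end{equation}
The properties considered in~\cite{CFF19,CFF21} do not determine a semantics.

\begin{example}\label{ex:delete}
Given a program, delete each rule that has some atom $a$ in its head and $\K a$ as a body literal, and then apply FAEEL.
The resulting world views are founded, because restoring rules cannot make a view unfounded.
They satisfy the program, because the deleted rules hold in every total view.
Supra-ASP is clear.
Splitting for programs is inherited from FAEEL, since the deletion commutes with the evaluation of the top.
However,
\begin{equation}
a\leftarrow\neg\neg a\qquad\qquad a\leftarrow\K a \label{f:choice}
\end{equation}
has the FAEEL-world view $[\{a\}]$, which the new semantics rejects.\qed
\end{example}

The semantics in this example depends on how a program happens to be written.
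In ASP, HT-equivalent theories are interchangeable~\cite{LPV01} and explicit definitions are conservative~\cite{Fe05}.
We require the same of epistemic theories.

\begin{property}[Equivalence]\label{P3}
If $\Gamma\equiv\Gamma'$, then $\cS(\Gamma)=\cS(\Gamma')$.
\end{property}

\begin{property}[Definitions]\label{P4}
If the atom $d$ occurs neither in $\Gamma$ nor in $\varphi$, then
\[
\cS(\Gamma\cup\{d\leftrightarrow\varphi\})=\{\W^{d:=\varphi}\mid\W\in\cS(\Gamma)\},
\]
where $\W^{d:=\varphi}$ results from adding $d$ to those $T\in\W$ with $(\W,T)\models\varphi$.
\end{property}

Although stated through belief models, Property~\ref{P3} just allows rewriting by a few modal laws.
Consider the calculus with modus ponens, necessitation (from $\varphi$ infer $\K\varphi$, applicable to premises too) and the following axioms:
\begin{enumerate}[label=(A\arabic*),start=0,topsep=2pt,itemsep=0pt,leftmargin=3em]
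\item all substitution instances of HT-valid objective formulas;
\item $\K(\varphi\to\psi)\to(\K\varphi\to\K\psi)$;
\item $\neg\neg\K\neg\varphi\to\K\neg\varphi$;
\item $\neg\K\bot$;
\item $\K\neg\neg\varphi\to\neg\neg\K\varphi$;
\item $\K(\sigma\vee\varphi)\leftrightarrow(\sigma\vee\K\varphi)$, for subjective $\sigma$.
\end{enumerate}
The fragment with axioms (A0)--(A2) will be called the \emph{basic calculus}.

\begin{proposition}\label{p:compl}
Two theories are equivalent iff each is derivable from the other in the full calculus.
\end{proposition}

\begin{definition}
A semantics is \emph{admissible} if it satisfies Properties~\ref{P1}--\ref{P4}.
\end{definition}

Admissibility takes no position on self-support:

\begin{proposition}\label{p:adm}
G91 and FAEEL are admissible.
\end{proposition}

\section{The dichotomy between G91 and FAEEL}\label{sec:dich}

On programs, these two examples are the only ones.

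\begin{mtheorem}
Let $\cS$ be an admissible semantics.
\begin{enumerate}[topsep=2pt,itemsep=0pt]
\item If $[\{a\}]\in\cS(\{a\leftarrow\K a\})$, then $\cS(\Gamma)=\GG(\Gamma)$ for every theory $\Gamma$.
\item Otherwise, $\cS(\Pi)=\FA(\Pi)$ for every program $\Pi$.
\end{enumerate}
In both cases, $\FA(\Gamma)\subseteq\cS(\Gamma)$ for every theory $\Gamma$.
\end{mtheorem}

With Theorem~\ref{t:cff}, this gives the following consequence.

\begin{corollary}
Every admissible semantics other than G91 satisfies foundedness, and FAEEL is the least admissible semantics.
\end{corollary}

This also justifies Definition~\ref{d:founded}, which was obtained by analogy with ordinary unfounded sets.
It rejects exactly those G91-world views that have to go once $[\{a\}]$ is rejected for~\eqref{f:self}.
The next example shows how one rule can have such an effect.

\begin{example}
Program~\eqref{f:two} does not contain rule~\eqref{f:self}, and splitting cannot separate $a$ from $b$.
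Every defeater of its G91-world view $[\{a,b\}]$ has at least two members, $\tp{\{a\},\{a,b\}}$ and $\tp{\{b\},\{a,b\}}$.
Suppose that $\cS$ accepts this world view, and add the unrelated choice $c\vee\neg c$.
By splitting, $\cS$ accepts $\W=[\{a,b\},\{a,b,c\}]$, which has the defeater
\[
\V=[\,\tp{\{a\},\{a,b\}},\ \tp{\{b,c\},\{a,b,c\}}\,].
\]
Now $\V$ has exactly one member for each belief set, so it looks like a second copy of $\W$.
Using Properties~\ref{P3} and~\ref{P4}, we can pass to a vocabulary in which a single atom $\ell$ distinguishes the two copies.
The rewritten theory splits, with bottom $\{\ell\leftrightarrow\K\ell,\ \neg\neg\ell\}$, so $\cS$ must accept the self-supported view $[\{\ell\}]$.
Appendix~\ref{app:main} carries out this construction in general.\qed
\end{example}

The second case of the Main Theorem is stated for programs.
When $\mathbf K$ also occurs in heads, some freedom remains, which two further conditions remove.

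\begin{theorem}\label{t:all}
G91 and FAEEL are the only admissible semantics $\cS$ such that, whenever $\W\in\cS(\Gamma)$:
\begin{enumerate}[label=(\roman*),topsep=2pt,itemsep=0pt]
\item $\W\in\GG(\Gamma)$, and
\item $\W\in\cS(\Gamma\cup\{\neg\varphi\})$ for every objective $\varphi$ with $\W\models\neg\varphi$.
\end{enumerate}
\end{theorem}

The next result shows that the Main Theorem is sharp.

\begin{proposition}\label{p:indep}
Each semantics in Figure~\ref{fig} satisfies all of Properties~\ref{P1}--\ref{P4} except the one indicated, and differs on programs from both G91 and FAEEL.
The second one satisfies subjective constraint monotonicity, and the semantics $\cS_k$ are pairwise different on programs.
Moreover, there is an admissible semantics that differs on theories from both G91 and FAEEL.
\end{proposition}

\begin{figure}[t]
\centering\small
\begin{tabular}{|l|l|}
\hline
world views selected & property that fails\\\hline
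G91-world views with a single belief set & supra-ASP\\\hline
G91-world views with at most two defeaters & epistemic splitting\\\hline
G91-world views after replacing each subformula $\K p\to p$ by $\top$ & equivalence\\\hline
$\cS_k$: G91-world views $\W$ with no defeater $\W\cup\{x_1,\dots,x_k\}$ & definitions\\\hline
\end{tabular}
\caption{No property can be dropped. Here $p$ ranges over atoms, $k\geq2$, and the $x_i$ need not be distinct.}\label{fig}
\end{figure}

\section{A characterisation within epistemic specifications}\label{sec:prog}

One may prefer to define a semantics for programs only, or may not wish to accept splitting or axiom (A5).
FAEEL is still singled out if foundedness is assumed.

\begin{definition}[Regular semantics]
Let $\cS$ assign to each program $\Pi$ a set of total views over $\Atoms(\Pi)$.
We call $\cS$ \emph{regular} if:
\begin{enumerate}[label=\textup{(R\arabic*)},topsep=2pt,itemsep=0pt,leftmargin=3em]
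\item it satisfies supra-ASP for programs;
\item it satisfies~\eqref{f:scm} when $\Gamma$ is a program and $\sigma$ is a subjective literal;
\item programs derivable from each other in the basic calculus have the same world views;
\item if $d$ does not occur in $\Pi$, and $\Delta$ consists of rules $d\leftarrow\beta$ with objective bodies not containing $d$, then the world views of $\Pi\cup\Delta$ result from those of $\Pi$ by adding $d$ to the belief sets that satisfy one of these bodies.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:prog}
G91 and FAEEL are regular.
If $\cS$ is regular and $\W$ is founded for $\Pi$, then $\W\in\cS(\Pi)$ iff $\W\in\GG(\Pi)$.
Hence FAEEL is the least regular semantics, and the only one that satisfies foundedness.
\end{theorem}

Conditions (R3) and (R4) are not peculiar to these two semantics.
Recall that $\W$ is a world view in the semantics K15 of Kahl et al.~\cite{K15} if it is the set of stable models of the program obtained by replacing each $\K l$ by $l$ if $\W\models\K l$, and by $\bot$ otherwise.

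\begin{proposition}\label{p:k15}
K15 satisfies \textup{(R1)}, \textup{(R3)} and \textup{(R4)}.
\end{proposition}

Theorem~\ref{t:prog} bears on two other demands in the literature.
The first concerns recursion through the possibility operator $\mathbf M$, read as $\neg\K\neg$.
It asks that $[\emptyset]$ should not be a world view of $a\leftarrow\mathbf M\,a$~\cite{K15,SE16,SE20}.
The second is that rule~\eqref{f:self} should always be redundant.
The survey~\cite{FFG22} remarks that splitting seems closely tied to the failure of this demand.
Now $[\emptyset]$ is a founded G91-world view of $a\leftarrow\neg\K\neg a$.
Likewise, $[\{a\}]$ is a founded G91-world view of~\eqref{f:choice}, whereas $a\leftarrow\neg\neg a$ alone only has the world view $[\emptyset,\{a\}]$.
So neither demand can be met.

\begin{corollary}
In every regular semantics, $[\emptyset]$ is a world view of $a\leftarrow\mathbf M\,a$, and adding rule~\eqref{f:self} changes the world views of some program.
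\end{corollary}

\section{Conclusions}\label{sec:concl}

We have shown that supra-ASP, epistemic splitting, invariance under equivalence and conservativity of definitions leave two interpretations of epistemic specifications: G91 and FAEEL.
Anyone who accepts these properties and rejects the self-supported world view of $a\leftarrow\K a$ is committed to FAEEL on every program.
The properties themselves remain open to debate, and Shen and Eiter~\cite{SE20}, for instance, have argued against splitting.
The theorem shows that every further proposal has to give up one of them.
Our results concern finite propositional theories.
We leave open their extension to infinite and first-order theories, and the existence of a similar classification for semantics in the style of K15.

\appendix

\section{Proof of Proposition~\ref{p:compl}}

We use a canonical model argument of the kind employed for G\"odel modal logics, for example in~\cite{BEGR16}.
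Regard atoms and formulas $\K\varphi$ as propositional variables, and call an HT-interpretation $u$ of these variables a \emph{valuation}.
Write $u(\varphi)=2$ if $u$ satisfies $\varphi$, $u(\varphi)=1$ if only $u^t$ does, and $u(\varphi)=0$ otherwise.

\begin{lemma}\label{l:val}
Let $\Theta$ be the set of formulas derivable from a theory in the basic calculus or in the full one, and let $\Sigma$ and $\Xi$ be sets of formulas.
Suppose that $\Theta$ contains no formula $\bigwedge\Sigma_0\to\bigvee\Xi_0$ with finite $\Sigma_0\subseteq\Sigma$ and $\Xi_0\subseteq\Xi$.
Then some valuation satisfies $\Theta\cup\Sigma$ and no member of $\Xi$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, there are finite subsets $\Theta_0,\Sigma_0,\Xi_0$ such that every valuation satisfying $\Theta_0\cup\Sigma_0$ satisfies $\bigvee\Xi_0$.
This applies to total valuations as well, so $\bigwedge\Theta_0\to(\bigwedge\Sigma_0\to\bigvee\Xi_0)$ is an instance of (A0).
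Modus ponens gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:compl}]
The axioms hold in all belief interpretations, and the rules preserve truth at all the worlds of a belief model.
This gives soundness.

For completeness, let $\Theta$ be the set of formulas derivable from $\Gamma$, and let $\varphi_0\notin\Theta$.
By Lemma~\ref{l:val}, some valuation $v$ satisfies $\Theta$ but not $\varphi_0$.
The set $\Sigma=\{\chi\mid v(\K\chi)=2\}$ is closed under finite conjunctions, by (A1) and necessitation.
It contains every subjective $\sigma$ with $v(\sigma)=2$, because (A5) yields $\sigma\to\K\sigma$.
Let $C$ be the set of valuations that satisfy $\Theta\cup\Sigma$ and have the same values as $v$ on subjective formulas.

We claim that, if $v(\K\psi)<2$, then $u(\psi)<2$ for some $u\in C$.
Let $\Xi$ consist of $\psi$ and all subjective $\sigma$ with $v(\sigma)<2$.
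These $\sigma$ are closed under finite disjunctions.
If $\chi\to\sigma\vee\psi$ were in $\Theta$ for such a $\sigma$ and some $\chi\in\Sigma$, then so would be $\K\chi\to\sigma\vee\K\psi$, by necessitation, (A1) and (A5).
But $v$ does not satisfy this formula.
So Lemma~\ref{l:val} gives a valuation $u$ that satisfies $\Theta\cup\Sigma$ and no member of $\Xi$.
It satisfies the same subjective formulas as $v$.
Applying this to their negations too, we get $u\in C$, which proves the claim.

By (A3) and the claim, $C\neq\emptyset$.
By (A1), (A2) and (A4), the formula $\K\neg\neg\psi\leftrightarrow\neg\neg\K\psi$ is derivable.
The claim for $\psi$ and for $\neg\neg\psi$ therefore gives $v(\K\psi)=\min_{u\in C}u(\psi)$.
Let $x_u$ be the restriction of $u$ to the atoms, and let $\V=\{x_u\mid u\in C\}$.
By induction on $\psi$, for all $u\in C\cup\{v\}$, we have $(\V,x_u)\models\psi$ iff $u(\psi)=2$, and $(\V,x_u)^t\models\psi$ iff $u(\psi)>0$.
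So $(\V,x_v)$ is a belief model of $\Gamma$ that does not satisfy $\varphi_0$.
\end{proof}

\section{Proof of Proposition~\ref{p:adm}}\label{app:adm}

We use Proposition~\ref{p:def} throughout.

\emph{Supra-ASP.}
This is immediate for G91.
For FAEEL, note that a set of stable models of an objective theory has no defeater.

\emph{Equivalence.}
Let $\Gamma$ be over $U$.
By~\eqref{f:red}, $\W\in\GG(\Gamma)$ iff $\W\models\Gamma$ and $\W$ consists of those $T\subseteq U$ for which $(\W,T)$ is the one and only member of $\Mod_U(\Gamma)$ of the form $(\W,\tp{H,T})$.
So G91-world views are determined by belief models, and so are defeaters.

\emph{Definitions.}
Let $\Gamma$ and $\varphi$ be over $U$, with $d\notin U$.
Each member of $\Mod_U(\Gamma)$ has exactly one extension in $\Mod_{U\cup\{d\}}(\Gamma\cup\{d\leftrightarrow\varphi\})$: in each world, and in both components, $d$ takes the value of $\varphi$.
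This is a bijection that commutes with $t$ and $R$.
It induces a bijection between the views satisfying the two theories, which sends $\W$ to $\W^{d:=\varphi}$.
It thus preserves the above description of G91-world views, and puts their defeaters in one-to-one correspondence.

\emph{Splitting.}
Let $\Gamma=B\cup\mathit{Top}$ and let $\W$ be over $U\cup U'$.
Put $\W_b=\W|_U$ and $\W_t=\W|_{U'}$.
Then $\Gamma^\W$ is HT-equivalent to the union of $B^{\W_b}$ and $E(\W_b)^{\W_t}$, which share no atoms.
Its stable models are the unions of a stable model of each part.
So $\W\in\GG(\Gamma)$ iff $\W=\W_b\sqcup\W_t$, $\W_b\in\GG(B)$ and $\W_t\in\GG(E(\W_b))$.
For such a $\W$ and any $\V$ with $\V^t=\W$, we have:
\begin{enumerate}[label=(\alph*),topsep=2pt,itemsep=0pt]
\item If $\V$ is a defeater for $\Gamma$, then either $\V|_U$ is a defeater of $\W_b$ for $B$, or $\V|_U=\W_b$ and $\V|_{U'}$ is a defeater of $\W_t$ for $E(\W_b)$.
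\item If $\V|_U\models B$ and $\V|_{U'}\models E(\W_b)$, then $\V\models\Gamma$.
\end{enumerate}
For (a), if $\V|_U$ is total, then every $\sigma$ true in $\W_b$ is true in $\V$, and $\V|_{U'}$ is not total.
For (b), every $\sigma$ true in $\V$ is true in $\W_b$ by persistence.
By (b), a defeater $\V_b$ of $\W_b$ gives the defeater $\V_b\sqcup\W_t$ of $\W$, and a defeater $\V_t$ of $\W_t$ gives $\W_b\sqcup\V_t$.
So $\W$ has a defeater iff $\W_b$ or $\W_t$ has one, and FAEEL satisfies splitting too.\qed

\section{Proof of the Main Theorem}\label{app:main}

Let $\cS$ be admissible.
We first show that $\cS$ depends only on the abstract structure of the set of belief models.
We then show how a suitable defeater allows a loop to be split off, and finally how to produce such a defeater.
All vocabularies $U$ in this appendix are finite.
Put
\[
\varepsilon_U=\bigwedge_{p\in U}(p\vee\neg p),\qquad\qquad\tau_U=\K\varepsilon_U.
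\]
An interpretation $(\V,x)$ over $U$ satisfies $\varepsilon_U$ iff $x$ is total, and $\tau_U$ iff $\V$ is total.
The first lemma extends a construction of Cabalar and Ferraris~\cite{CF07} to the modal language.

\begin{lemma}\label{l:def}
Let $Z$ be a set of belief interpretations over $U$ that is closed under $t$.
There is a formula $\varphi_Z$ over $U$ such that, for $\cI$ over $U$, we have $\cI\models\varphi_Z$ iff $\cI\in Z$.
\end{lemma}

\begin{proof}
For a finite set $\Phi$ of formulas, let $\delta(\cI,\Phi)$ be the conjunction of:
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item every $\varphi\in\Phi$ true in $\cI$;
\item $\neg\varphi$, for every $\varphi\in\Phi$ false in $\cI^t$;
\item $\neg\neg\varphi$ and $\varphi\to\psi$, for all $\varphi,\psi\in\Phi$ that are true in $\cI^t$ but not in $\cI$.
\end{itemize}
Then $\cJ\models\delta(\cI,\Phi)$ iff $\cJ^t$ agrees with $\cI^t$ on $\Phi$, and $\cJ$ agrees with one of $\cI$ and $\cI^t$ on $\Phi$.
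Taking $\Phi=U$, we obtain for each $x$ an objective formula $\delta_x$ whose HT-models over $U$ are $x$ and $x^t$.

An interpretation $(\V,x)$ over $U$ is determined by finitely many formulas, as follows.
The formulas $p$ and $\neg p$, for $p\in U$, determine $x$.
We have $T\in\V^t$ iff $\K\neg\delta_T$ fails, and $\tau_U$ tells whether $\V=\V^t$.
Suppose that $\V$ is not total.
For non-total $y$, the formula $\delta_y\to\varepsilon_U$ fails exactly at the world $y$, so $y\in\V$ iff $\K(\delta_y\to\varepsilon_U)$ fails.
Since $\tau_U$ is true in $\V^t$ and false in $\V$, the formula $\delta_T\to\tau_U$ fails exactly at the total world $T$.
So $T\in\V$ iff $\K(\delta_T\to\tau_U)$ fails.

Let $\Phi$ collect all the formulas used in these tests.
Over $U$, the formula $\delta(\cI,\Phi)$ is then satisfied exactly by $\cI$ and $\cI^t$.
Take $\varphi_Z=\bigvee_{\cI\in Z}\delta(\cI,\Phi)$.
\end{proof}

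An \emph{isomorphism} is a bijection $f:\Mod_U(\Gamma)\to\Mod_{U'}(\Gamma')$ such that $f(\cI^t)=f(\cI)^t$ and $f(R(\cI))=R(f(\cI))$ for all $\cI$.
It need not respect the values of atoms.
The next proof uses the classical device of a common definitional extension, studied for ASP in~\cite{PV12}.

\begin{lemma}\label{l:iso}
If such an isomorphism sends a total $(\W,T)$ to $(\W',T')$, then $\W\in\cS(\Gamma)$ iff $\W'\in\cS(\Gamma')$.
\end{lemma}

\begin{proof}
By passing through a renamed copy of $\Gamma$, we may assume $U\cap U'=\emptyset$.
For $\cI=(\V,x)$ with $f(\cI)=(\V',x')$, put
\[
j(\cI)=x+x',\qquad\qquad\widehat\cI=\bigl(\{j(\cJ)\mid\cJ\in R(\cI)\},\ j(\cI)\bigr).
\]
For $p\in U'$, the set $\{\cI\in\Mod_U(\Gamma)\mid f(\cI)\models p\}$ is closed under $t$.
Let $\varphi_p$ define it, as in Lemma~\ref{l:def}, and let $\widehat\Gamma=\Gamma\cup\{p\leftrightarrow\varphi_p\mid p\in U'\}$.
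The values of $\varphi_p$ in $\cI$ and $\cI^t$ are those of $p$ in $f(\cI)$ and $f(\cI)^t$.
Hence $\Mod_{U\cup U'}(\widehat\Gamma)=\{\widehat\cI\mid\cI\in\Mod_U(\Gamma)\}$.

The same construction for $f^{-1}$ extends $\Gamma'$ to a theory $\widehat{\Gamma'}$.
Since $f(R(\cI))=R(f(\cI))$, it extends $f(\cI)$ to the same $\widehat\cI$.
So $\widehat\Gamma\equiv\widehat{\Gamma'}$.
Let $\widehat\W$ be the view of $\widehat\cI$ for $\cI=(\W,T)$.
By repeated use of Property~\ref{P4}, $\W\in\cS(\Gamma)$ iff $\widehat\W\in\cS(\widehat\Gamma)$, and $\W'\in\cS(\Gamma')$ iff $\widehat\W\in\cS(\widehat{\Gamma'})$.
Property~\ref{P3} concludes the proof.
\end{proof}

For an atom $\ell$, let
\[
\Lambda=\{\ell\leftrightarrow\K\ell,\ \ \neg\neg\ell\}.
\]
In a belief model of $\Lambda$, either all worlds contain $\ell$ in both components, or all contain it in the second component only.
We say that $\cS$ \emph{accepts the loop} if $[\{\ell\}]\in\cS(\Lambda)$.
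By Lemma~\ref{l:iso}, this does not depend on the choice of $\ell$.

For $\W$ over $U$, let
\[
\pi_\W=\neg\neg\Bigl(\ \bigwedge_{T\in\W}\neg\K\neg\delta_T\ \wedge\bigwedge_{T\subseteq U,\ T\notin\W}\K\neg\delta_T\Bigr).
\]
An interpretation $(\V,x)$ over $U$ satisfies $\pi_\W$ iff $\V^t=\W$.
By~\eqref{f:scm}, adding $\pi_\W$ to a theory does not affect whether $\W$ is a world view.

We say that $\Gamma$ is \emph{pinned} to $\W$ over $U$ if $\W\models\Gamma$ and every $(\V,x)\in\Mod_U(\Gamma)$ has $\V^t=\W$.
In that case we write $P_\V=\{x\mid(\V,x)\in\Mod_U(\Gamma)\}$.
By persistence, $x\in P_\V$ implies $x^t\in P_\W$.
A defeater $\V$ is \emph{dominant} if there is an injection $g:P_\W\to P_\V$ such that $g(x)^t=x^t$ for all $x$, and $g(\W)=\V$.

\begin{lemma}[Extracting the loop]\label{l:loop}
Let $\Gamma$ be pinned to $\W$ over $U$, and let $\W$ have a dominant defeater.
Then $\W\in\cS(\Gamma)$ iff $\cS$ accepts the loop and $\W\in\cS(\Gamma\cup\{\tau_U\})$.
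\end{lemma}

\begin{proof}
Fix $\V$ and $g$ as in the definition.
Let $M=\Mod_U(\Gamma)$ and
\[
M_0=\{(\W,x)\mid x\in P_\W\}=\Mod_U(\Gamma\cup\{\tau_U\}).
\]
Define $\rho:M\to M$ by $\rho(\V,g(x))=(\W,x)$ for $x\in P_\W$, and by $\rho(\cI)=\cI$ for all other $\cI$.
Then $\rho(\cI)^t=\cI^t$.
Moreover, $\rho$ is the identity on $M_0$ and maps $M\setminus M_0$ bijectively onto $\rho(M)$.

We build a vocabulary that identifies exactly what $\rho$ identifies.
Take a fresh atom $q_\cJ$ for each non-total $\cJ\in\rho(M)$, and let $Q$ be the set of these atoms.
For $\cI\in M$ with $\cI^t=(\W,T)$, put
\[
e(\cI)=\begin{cases}
\tp{T\cup Q,\ T\cup Q}&\text{if $\rho(\cI)$ is total,}\\
\tp{(T\cup Q)\setminus\{q_{\rho(\cI)}\},\ T\cup Q}&\text{otherwise,}
\end{cases}
\]
and let $h(\cI)=(\{e(\cJ)\mid\cJ\in R(\cI)\},\ e(\cI))$.
Directly from these definitions,
\begin{equation}
h(\cI^t)=h(\cI)^t,\qquad\qquad h(R(\cI))=R(h(\cI)), \label{f:h}
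\end{equation}
and $e(\cI)=e(\cJ)$ iff $\rho(\cI)=\rho(\cJ)$.
Since $g(\W)=\V$, the map $\rho$ sends $R(\V,g(x))$ onto $R(\W,x)$, so $h(\V,g(x))=h(\W,x)$.
It follows that $h(\cI)=h(\cJ)$ iff $\rho(\cI)=\rho(\cJ)$.

Let $N=h(M)$ and $N_0=h(M_0)$.
By the above, $h$ restricts to bijections
\[
M_0\to N_0\qquad\text{and}\qquad M\setminus M_0\to N.
\]
By~\eqref{f:h}, both $N$ and $N_0$ are closed under $t$ and $R$, and $\cJ^t\in N_0$ for every $\cJ\in N$.
Using Lemma~\ref{l:def} over $U\cup Q$, and a fresh atom $\ell$, form
\[
\Gamma'=\Lambda\cup\{\varphi_N,\ \ \K\ell\to\varphi_{N_0}\}.
\]
For $\cJ$ over $U\cup Q$, let $\cJ^+$ result from adding $\ell$ to both components of every world, and $\cJ^-$ from adding it to the second components only.
The belief models of $\Gamma'$ over $U\cup Q\cup\{\ell\}$ are exactly the $\cJ^+$ with $\cJ\in N_0$ and the $\cJ^-$ with $\cJ\in N$.
Indeed, $\cJ^-\models\K\ell\to\varphi_{N_0}$ only requires $\cJ^t\in N_0$.
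Hence, by~\eqref{f:h},
\[
f(\cI)=\begin{cases}h(\cI)^+&\text{if }\cI\in M_0,\\ h(\cI)^-&\text{otherwise}\end{cases}
\]
is an isomorphism from $M$ onto this set of belief models.

Let $\W'=\W\sqcup[Q]$.
By Lemma~\ref{l:iso}, $\W\in\cS(\Gamma)$ iff $[\{\ell\}]\sqcup\W'\in\cS(\Gamma')$.
By splitting with bottom $\Lambda$, this holds iff $\cS$ accepts the loop and $\W'\in\cS(\{\varphi_N,\varphi_{N_0}\})$.
Finally, $\Mod_{U\cup Q}(\{\varphi_N,\varphi_{N_0}\})=N_0$, and $h:M_0\to N_0$ is an isomorphism.
So the last condition is equivalent to $\W\in\cS(\Gamma\cup\{\tau_U\})$.
\end{proof}

Call a defeater $\V$ of $\W$ for $\Gamma$ \emph{full} if, for every classical model $T$ of $\Gamma^\W$, there is some $x$ with $x^t=T$ and $(\V,x)\models\Gamma$.
For $\Gamma$ over $U$, it suffices to consider $T\subseteq U$.

\begin{lemma}\label{l:full}
Let $\Gamma$ be pinned to $\W$ over $U$, and let $\W$ have a full defeater.
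If $\W\in\cS(\Gamma)$, then $\cS$ accepts the loop.
\end{lemma}

\begin{proof}
Take sets of fresh atoms $C=\{c_p\mid p\in U\}$ and $D=\{d_p\mid p\in U\}$, and put
\begin{align*}
\W'&=\{T\cup A\cup D\mid T\in\W,\ A\subseteq C\},\\
\Gamma'&=\Gamma\cup\{c_p\vee\neg c_p,\ \ \tau_U\to d_p\mid p\in U\}\cup\{\pi_{\W'}\},
\end{align*}
where $\pi_{\W'}$ is formed over $U\cup C\cup D$.
This theory is pinned to $\W'$.
By splitting, supra-ASP and~\eqref{f:scm}, we have $\W'\in\cS(\Gamma')$.
By Lemma~\ref{l:loop}, it suffices to find a dominant defeater of $\W'$.
We use $P$ for the sets associated with $\Gamma$, and $P'$ for those associated with $\Gamma'$.
Since $\W'\models\tau_U$,
\[
P'_{\W'}=\{x+(A\cup D)\mid x\in P_\W,\ A\subseteq C\}.
\]

Let $\V$ be a full defeater of $\W$.
For each total $T\in P_\W$, choose a map
\[
s_T:2^C\to\{y\in P_\V\mid y^t=T\}.
\]
Fullness makes this possible.
For $T\in\W$, choose $s_T$ with range exactly $\{y\in\V\mid y^t=T\}$.
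This can be done because the latter set is non-empty and has at most $2^{|U|}=2^{|C|}$ members.
Let
\[
\V'=\{s_T(A)+(A\cup D)\mid T\in\W,\ A\subseteq C\}.
\]
Then $(\V')^t=\W'$ and $\V'|_U=\V$.
In particular, $\tau_U$ is false in $\V'$, so $\tau_U\to d_p$ only requires $d_p$ to be in the second component.
Thus $\V'$ is a defeater, and $P'_{\V'}$ contains every $y+\tp{A\cup D',A\cup D}$ with $y\in P_\V$, $A\subseteq C$ and $D'\subseteq D$.
Define $g:P'_{\W'}\to P'_{\V'}$ by
\[
g\bigl(\tp{H,T}+(A\cup D)\bigr)=s_T(A)+\bigl\langle A\cup\{d_p\mid p\in U\setminus(T\setminus H)\},\ A\cup D\bigr\rangle.
\]
This map preserves second components.
It is injective, since its value determines $T$, $A$ and $T\setminus H$.
It also sends $\W'$ onto $\V'$.
So $\V'$ is dominant.
\end{proof}

The syntax of programs is used only in the following lemma.

\begin{lemma}\label{l:prog}
Let $\Pi$ be a program.
If $\V^t=\W$ and $x\models\Pi^\W$, then $(\V,x)\models\Pi$.
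Hence every defeater of $\W$ for $\Pi$ is full, and every defeater of $\W$ for $\Pi^\W$ is also one for $\Pi$.
\end{lemma}

\begin{proof}
By~\eqref{f:red}, $(\W,x)$ satisfies $\Pi$, and so does $(\W,x)^t=(\V,x)^t$.
A subjective literal true in $\V$ is true in $\W$ by persistence.
So, if the body of a rule holds in $(\V,x)$, it holds in $(\W,x)$, and $x$ satisfies the head.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Fix $\Gamma$, let $U=\Atoms(\Gamma)$, and let $\W$ be over $U$.
Put
\[
\Gamma_1=\Gamma\cup\{\pi_\W\},\qquad\qquad\Gamma_2=\Gamma^\W\cup\{\pi_\W\}.
\]
By~\eqref{f:scm} and supra-ASP,
\begin{equation}
\W\in\cS(\Gamma_1)\ \text{ iff }\ \W\in\cS(\Gamma),\qquad\quad
\W\in\cS(\Gamma_2)\ \text{ iff }\ \W\in\GG(\Gamma). \label{f:12}
\end{equation}
If $\W\not\models\Gamma$, then $\Gamma_1\equiv\{\bot\}$ by persistence, so $\W\notin\cS(\Gamma)$.
G91 and FAEEL reject such a $\W$ as well.
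Assume from now on that $\W\models\Gamma$.
Then $\Gamma_1$ and $\Gamma_2$ are pinned to $\W$, and~\eqref{f:red} gives
\begin{equation}
\Gamma_1\cup\{\tau_U\}\equiv\Gamma_2\cup\{\tau_U\}. \label{f:tau}
\end{equation}

\emph{Step 1: views without defeaters.}
Suppose that $\W$ has no defeater for $\Gamma$ and none for $\Gamma^\W$.
Then $\tau_U$ is redundant on both sides of~\eqref{f:tau}, so $\Gamma_1\equiv\Gamma_2$.
By~\eqref{f:12}, $\W\in\cS(\Gamma)$ iff $\W\in\GG(\Gamma)$.
Every FAEEL-world view meets this supposition, by Proposition~\ref{p:def} and because it consists of stable models of $\Gamma^\W$.
Hence $\FA(\Gamma)\subseteq\cS(\Gamma)$.

\emph{Step 2: $\cS$ accepts the loop.}
Take $\ell\notin U$ and $i\in\{1,2\}$, and put $\W'=\W\sqcup[\{\ell\}]$.
By splitting, $\W\in\cS(\Gamma_i)$ iff $\W'\in\cS(\Gamma_i\cup\Lambda)$.
The theory $\Gamma_i\cup\Lambda$ is pinned to $\W'$.
It has the dominant defeater $\W\sqcup[\tp{\emptyset,\{\ell\}}]$, where $g$ removes $\ell$ from the first component.
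Moreover,
\[
\Gamma_i\cup\Lambda\cup\{\tau_{U\cup\{\ell\}}\}\ \equiv\ \Gamma_i\cup\{\tau_U\}\cup\{\ell\}.
\]
By Lemma~\ref{l:loop}, followed by splitting and supra-ASP, we get that $\W\in\cS(\Gamma_i)$ iff $\W\in\cS(\Gamma_i\cup\{\tau_U\})$.
By~\eqref{f:tau}, the last condition does not depend on $i$.
So~\eqref{f:12} gives $\W\in\cS(\Gamma)$ iff $\W\in\GG(\Gamma)$.

\emph{Step 3: $\cS$ does not accept the loop.}
Let $\Gamma$ be a program.
If $\W$ has a defeater for $\Gamma$, that defeater is full by Lemma~\ref{l:prog}, and it is also a full defeater for $\Gamma_1$.
Then $\W\notin\cS(\Gamma)$ by Lemma~\ref{l:full} and~\eqref{f:12}.
If $\W$ has no defeater for $\Gamma$, it has none for $\Gamma^\W$ by Lemma~\ref{l:prog}.
Step~1 then shows that $\W\in\cS(\Gamma)$ iff $\W\in\GG(\Gamma)$.
By Proposition~\ref{p:def}, $\cS(\Gamma)=\FA(\Gamma)$.

Finally, G91 assigns $[\{a\}]$ to rule~\eqref{f:self} and FAEEL does not.
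So Steps~2 and~3 are, respectively, the two cases of the theorem.
\end{proof}

\section{Proofs of Theorem~\ref{t:all} and Proposition~\ref{p:indep}}

\begin{proof}[Proof of Theorem~\ref{t:all}]
G91 and FAEEL satisfy (i).
They satisfy (ii) because a constraint only removes the stable models that violate it, and creates no defeaters.

Conversely, let $\cS$ be an admissible semantics other than G91 that satisfies (i) and (ii).
By Step~2 above, it does not accept the loop.
Let $\W\in\cS(\Gamma)$, so that $\W\in\GG(\Gamma)$ by (i), and work over $U=\Atoms(\Gamma)$.
By (ii) and~\eqref{f:scm}, $\W$ is a world view of the pinned theory
\[
\Gamma'=\Gamma\cup\Bigl\{\neg\neg\bigvee_{T\in\W}\delta_T,\ \ \pi_\W\Bigr\}.
\]
Any defeater for $\Gamma$ is one for $\Gamma'$.
It is full for $\Gamma'$, because the classical models of $(\Gamma')^\W$ over $U$ are the members of $\W$.
By Lemma~\ref{l:full}, there is no such defeater, so $\W\in\FA(\Gamma)$.
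The other inclusion is part of the Main Theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:indep}]
We use the facts established in Appendix~\ref{app:adm}.
In each of the first four cases, the indicated property must fail by the Main Theorem.

\emph{A single belief set.}
Definitions preserve the size of a world view, and $\W_b\sqcup\W_t$ is a singleton iff both factors are.
So Properties~\ref{P2}--\ref{P4} are inherited from G91.
The program $a\vee b$ has no world view in this semantics.

\emph{At most two defeaters.}
The G91-world view of an objective theory has no defeaters.
The number of defeaters is unchanged by equivalence, by definitions, and by subjective constraints that $\W$ satisfies.
This gives the stated properties.
The view $[\{a\}]$ has two defeaters for~\eqref{f:self} and is accepted.
The view $[\{a,b\}]$ has fourteen for $\{a\leftarrow\K a,\ b\leftarrow\K b\}$ and is rejected.

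\emph{Replacing $\K p\to p$.}
Let $\varphi^\circ$ be the result of the replacement.
Objective formulas are unchanged, and $\varphi$ and $\varphi^\circ$ have the same truth value in every $(\W,T)$ with $T\in\W$.
In Property~\ref{P2}, $(\sigma\to\psi)^\circ$ is $\sigma^\circ\to\psi^\circ$.
In Property~\ref{P4}, $(d\leftrightarrow\varphi)^\circ$ is $d\leftrightarrow\varphi^\circ$.
Both facts hold because the two sides share no atoms.
So Properties~\ref{P1}, \ref{P2} and~\ref{P4} are inherited from G91.
This semantics rejects $[\{a\}]$ for~\eqref{f:self}, but accepts $[\{a,b\}]$ for~\eqref{f:two}.

\emph{The semantics $\cS_k$.}
Properties~\ref{P1} and~\ref{P3} are clear.
For splitting, the restrictions in (a) preserve the form $\W\cup\{x_1,\dots,x_k\}$.
Conversely, by (b), a defeater $\W_b\cup\{y_1,\dots,y_k\}$ gives the defeater $\W\cup\{y_1+T,\dots,y_k+T\}$ for any $T\in\W_t$, and similarly for the top.
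Now let $n\geq2$, and take the program with the rules
\[
a_i\vee a_j\qquad\qquad a_i\leftarrow\K a_j\qquad\qquad(1\leq i,j\leq n,\ i\neq j).
\]
It has the G91-world view $[T]$ with $T=\{a_1,\dots,a_n\}$.
By the disjunctions, a non-total member of a defeater is one of the pairs $y_i=\tp{T\setminus\{a_i\},T}$.
If $y_i$ is present, each $\K a_j$ with $j\neq i$ must fail, so all the $y_j$ are present.
Conversely, $[T,y_1,\dots,y_n]$ is a defeater.
Hence $\cS_k$ accepts $[T]$ iff $k<n$, whereas G91 always accepts it and FAEEL never does.

\emph{A third admissible semantics on theories.}
Select the G91-world views that have no full defeater.
Properties~\ref{P1}, \ref{P3} and~\ref{P4} hold as for FAEEL, since fullness is determined by belief models and preserved by the bijection for definitions.
For splitting, the classical models of $(B\cup\mathit{Top})^\W$ over $U\cup U'$ are the unions of a classical model of each reduced part.
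Hence the defeater obtained in (a) is full if $\V$ is.
For the same reason, $\V_b\sqcup\W_t$ and $\W_b\sqcup\V_t$ are full if $\V_b$ and $\V_t$ are, respectively.
By Lemma~\ref{l:prog}, this semantics agrees with FAEEL on programs, so it is not G91.
Now consider
\[
\{\K a\to a,\ \ \neg\neg b\to\K a\}.
\]
Its G91-world view $[\{a\}]$ has the defeater $[\tp{\emptyset,\{a\}}]$, so FAEEL rejects it.
Every defeater $\V$ falsifies $\K a$, so no $(\V,x)$ with $x^t=\{a,b\}$ satisfies the theory.
Since $\{a,b\}$ is a classical model of the reduct, no defeater is full, and $[\{a\}]$ is selected.
\end{proof}

\section{Proofs of Theorem~\ref{t:prog} and Proposition~\ref{p:k15}}

In this appendix, derivability refers to the basic calculus.

\begin{proof}[Proof of Theorem~\ref{t:prog}]
G91 and FAEEL satisfy (R1)--(R3) by Propositions~\ref{p:compl} and~\ref{p:adm}.
For (R4), the stable models of $\Pi^\W\cup\Delta$ are those of $\Pi^\W$, with $d$ added when some body in $\Delta$ holds.
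This settles G91.
A defeater for $\Pi$ extends to one for $\Pi\cup\Delta$, by giving $d$ the value of the disjunction of these bodies.
Conversely, a defeater of the extended view restricts to a defeater for $\Pi$: if the restriction were total, $\Delta$ would force the whole view to be total.
This settles FAEEL.

Now let $\cS$ be regular, let $U=\Atoms(\Pi)$, and let $\W$ be a view over $U$ that is founded for $\Pi$.
For $T\subseteq U$, put
\[
\chi_T=\bigwedge_{p\in T}\neg\neg p\ \wedge\bigwedge_{p\in U\setminus T}\neg p.
\]
Take a fresh atom $d$, and let $\Delta=\{d\leftarrow\chi_T\mid T\subseteq U,\ T\notin\W\}$.
Let $L$ consist of $\K\neg d$ and the formulas $\K l$ that occur in $\Pi$.
For each $\K l\in L$, let $C$ contain the constraint $\bot\leftarrow\neg\K l$ if $\W\models\K l$, and $\bot\leftarrow\K l$ otherwise.

Let $\Pi'$ be either $\Pi$ or $\Pi^\W$.
No belief set of $\W$ satisfies a body in $\Delta$, and $\W\models C$.
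By (R4) and (R2),
\begin{equation}
\W\in\cS(\Pi')\quad\text{iff}\quad\W\in\cS(\Pi'\cup\Delta\cup C). \label{f:aux}
\end{equation}
The view $\W$ is founded for $\Pi^\W$ too, since the reduct of a rule meeting conditions 1--4 of Definition~\ref{d:founded} also meets them.

We claim that every $\K l\in L$ true in $\W$ is derivable from $\Pi'\cup\Delta\cup C$.
If $l$ begins with a negation, this follows from $C$ and (A2).
In particular, $\K\neg d$ is derivable.
Let $Z$ be the set of atoms $z$ such that $\K z\in L$ is true in $\W$ but not derivable, and suppose that $Z\neq\emptyset$.

For $z\in Z$, the formula $\neg d\to z$ is not derivable, since otherwise necessitation and (A1) would yield $\K z$.
By Lemma~\ref{l:val}, some valuation $u_z$ satisfies $\neg d$ and all derivable formulas, but not $z$.
Let $\tp{H_z,T_z}$ be its restriction to $U$, and let $X_z=T_z\setminus H_z$.
Since $u_z$ satisfies $\chi_{T_z}$, $\Delta$ and $\neg d$, we have $T_z\in\W$.
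Thus $z\in X_z$, and the union $Y$ of all the $X_z$ contains $Z$.

Suppose that a rule $r\in\Pi'$ meets conditions 1--4 for some pair $\tp{X_z,T_z}$.
Then $u_z$ satisfies each of its body literals:
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item an atom belongs to $T_z\setminus X_z=H_z$, by conditions 1 and 2;
\item a negated objective literal holds because it is true in $T_z$;
\item a subjective literal containing a negation is true in $\W$, so it is derivable from $C$ and (A2);
\item a literal $\K a$ is true in $\W$, and $a\notin Z$ by condition 4, so it is derivable.
\end{itemize}
As $u_z$ satisfies $r$, some head atom belongs to $H_z=T_z\setminus X_z$.
This contradicts condition 3.
So the pairs $\tp{X_z,T_z}$ show that $\W$ is unfounded for $\Pi'$, a contradiction.
The claim follows.

Thus $\Pi'\cup\Delta\cup C$ derives, for each $\K l\in L$, the equivalence of $\K l$ with its truth value in $\W$.
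This holds for both choices of $\Pi'$, so $\Pi\cup\Delta\cup C$ and $\Pi^\W\cup\Delta\cup C$ are derivable from each other.
By~\eqref{f:aux}, (R3) and (R1), $\W\in\cS(\Pi)$ iff $\W\in\cS(\Pi^\W)$ iff $\W=\SM[\Pi^\W]$.
The last sentence of the theorem now follows from Theorem~\ref{t:cff}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:k15}]
(R1) is immediate, and (R4) is proved as for G91.
For (R3), fix $\W$ and extend the K15 reduct to a map $\varphi\mapsto\varphi^*$ on all formulas.
It commutes with the propositional connectives, and $(\K\varphi)^*$ is $\varphi^*$ if $\W\models\K\varphi$, and $\bot$ otherwise.
For $T\in\W$, induction shows that $T\models\varphi^*$ iff $(\W,T)\models\varphi$.

Let $\W$ be a K15-world view of $\Pi$, so that $\W\models\Pi$.
By induction on derivations, if $\varphi$ is derivable from a program $\Pi'$ with $\W\models\Pi'$, then $\W\models\varphi$ and $(\Pi')^*$ entails $\varphi^*$ in HT.
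Indeed, instances of (A0)--(A2) are mapped to HT-valid formulas, and modus ponens preserves both assertions.
For necessitation, $\W\models\varphi$ gives $(\K\varphi)^*=\varphi^*$.
Hence, if $\Pi$ and $\Pi'$ are derivable from each other, then $\W\models\Pi'$, and $\Pi^*$ and $(\Pi')^*$ have the same HT-models.
So $\W$ is a K15-world view of $\Pi'$.
\end{proof}

\end{document}
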